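\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}

\title[Sharp density theorems for sums of $k$th powers]{Sharp density theorems for Waring's problem and the Waring--Goldbach problem below density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 2$ and $s\geq k^C$. We prove that if a set of primes greater than $k+1$ has relative lower density above $s^{-1/k}$, then sums of $s$ of its $k$th powers represent every large integer satisfying one necessary congruence. The threshold $s^{-1/k}$ is best possible. For sets of integers of small lower density $\delta$, we show that the optimal number of summands is $(c_k+o(1))\delta^{-k}$, where $c_k$ is an explicit product over primes and $c_2=8/3$.
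\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Let $k\geq2$, and let $\cB$ be either the set $\N$ of positive integers or the set $\cP$ of primes. For $A\subseteq\cB$, put
\[
\delta_{\cB}(A)=\liminf_{N\to\infty}\frac{|A\cap[1,N]|}{|\cB\cap[1,N]|}.
\]
How large must this density be for sums of $s$ $k$th powers of elements of $A$ to represent all the integers that they should?

For sums of three primes, Li and Pan \cite{LiPan} gave the first such density theorem, and Shao \cite{Shao} found the optimal threshold $5/8$. Salmensuu \cite{Salmensuu} treated $k$th powers of integers, and Gao \cite{Gao} treated $k$th powers of primes with threshold $1-1/(2k)$. Squares of primes have received the most attention \cite{Zhao1,Lim,LMRV,Zhao2}. In particular, Lim \cite{Lim} obtained the threshold $1/\sqrt2$ for $s\geq13$, and Zhao \cite{Zhao2} obtained $3/4$ for five prime squares and the sharp value $5/6$ for five ordinary squares.

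None of these thresholds can be lowered below $1/2$, because the $k$th powers of a set of density $1/2$ may satisfy an extra congruence. On the other hand, Lim \cite[Theorem 1.1]{Lim} showed that for squares in cyclic groups without small prime factors, the sharp threshold is $1/s$, which tends to zero. Over the integers, Salmensuu \cite{Salmensuu} showed that any positive density suffices in the absence of congruence obstructions, if the number of summands is large enough in terms of $k$ and the density. This leaves the question of the true relation between the density and the number of summands. We answer it here.

For an infinite set $A\subseteq\N$, define
\[
g(A)=\gcd\{a^k-a'^k:a,a'\in A\}.
\]
Call an integer $n$ \emph{admissible} for $(A,s)$ if $n\equiv sa^k \pmod{g(A)}$ for one, and hence every, $a\in A$. Every sum of $s$ $k$th powers of elements of $A$ is admissible. We say that $A$ is \emph{$s$-complete} if, conversely, every sufficiently large admissible integer equals $a_1^k+\dots+a_s^k$ for some $a_1,\dots,a_s\in A$.

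\begin{thm}\label{primes}
There is an absolute constant $C$ with the following property. Let $k\geq2$ and $s\geq k^C$, and let $A$ be a set of primes greater than $k+1$. If
\[
\delta_{\cP}(A)>s^{-1/k},
\]
then $A$ is $s$-complete.
\end{thm}

For integers, the answer involves an arithmetic constant. Given a prime $p$ with $p^\tau\,\|\,k$, put $\gamma=\tau+2$ if $p=2$ and $\tau>0$, and $\gamma=\tau+1$ otherwise. Define
\[
K=\prod_{(p-1)\mid k}p^{\gamma},\qquad
c_k=\prod_{(p-1)\mid k}\max\Big\{1,\;p^{\gamma}\Big(1-\frac1p\Big)^k\Big\}.
\]
Here $K$ is the usual modulus of the Waring--Goldbach problem. We have $c_2=8/3$ and $c_4=256/125$, and $c_k=1$ for odd $k$.

\begin{thm}\label{integers}
Let $k\geq2$ and $c>c_k$, and let $\delta>0$ be sufficiently small in terms of $k$ and $c$. If $A\subseteq\N$ has $\delta_{\N}(A)\geq\delta$ and $s\geq c\,\delta^{-k}$, then $A$ is $s$-complete.
\end{thm}

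Both theorems are sharp.

\begin{thm}\label{sharp}
Let $k\geq2$.
\begin{enumerate}
\item For every $s\geq2$, there is a set $A$ of primes greater than $k+1$ with $\delta_{\cP}(A)=s^{-1/k}$ and $g(A)=K$ which is not $s$-complete.
\item As $\delta\to0$, there are $A\subseteq\N$ and $s=(c_k+o(1))\delta^{-k}$ such that $A$ has density at least $\delta$ and $g(A)=1$, but $A$ is not $s$-complete.
\end{enumerate}
\end{thm}

Thus, whenever $\delta^{-k}\geq k^C$, the number of summands needed for sets of primes of lower density $\delta$ is exactly
\[
\lfloor\delta^{-k}\rfloor+1 .
\]
For sets of integers it is $(c_k+o(1))\delta^{-k}$ as $\delta\to0$.

\begin{rem}
If $A$ is as in Theorem \ref{primes} and also $\delta_{\cP}(A)>1/2$, then $g(A)=K$ by \eqref{H} below, and all large $n\equiv s\pmod K$ are represented. Small primes are excluded because a prime dividing $K$ would make further classes admissible. Some summands would then be spent on that prime and would contribute nothing to the size of the sum.
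\end{rem}

For primes, the exponent $k$ is caused by long gaps in $A$. When $A$ has a natural density, the threshold is $s^{-1+o(1)}$, which matches the exponent in Lim's theorem for cyclic groups.

\begin{thm}\label{natural}
Let $k\geq2$ and $\kappa>1$. If a set $A$ of primes greater than $k+1$ has relative natural density $\delta>0$, then $A$ is $s$-complete for all $s\geq C(k,\kappa)\delta^{-\kappa}$. This is false for every $\kappa<1$.
\end{thm}

For $k=2$, Theorem \ref{natural} is closely related to the work of Mallesham, Prakash and Ramana \cite{MPR} on monochromatic sums of prime squares. For sums of primes from a set of positive density, see Ramar\'e and Ruzsa \cite{RR}. We also note that $1/c_2$ appears in Zhao's lower bound $3\delta^2/8$ for the density of sums of three squares from a set of lower density $\delta$ \cite{Zhao2}.

\subsection{Sketch of the proofs}

We use neither the $W$-trick nor the transference principle. The first step is to produce an arithmetic progression of length comparable to $n$, using far fewer than $\delta^{-k}$ summands. This is in the spirit of S\'ark\"ozy's finite addition theorem \cite{Sarkozy}, but the set of $k$th powers is sparse, so we argue directly. We repeat summands $1,2,4,\dots$ times. A frequency $\alpha$ then matters only if $\alpha a^k$ lies in a very short arc for most $a$. We show that this forces most of the powers $a^k$ into a single residue class, and the modulus of that class becomes the common difference of the progression.

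The second step is to move $n$ into the progression. Its residue class is corrected with a few fixed elements of $A$, and its size is corrected by Dyson's extension \cite{Dyson} of Mann's theorem. At the exact threshold no summand can be wasted. If the summands left over after the first step are insufficient, we show that at some scale $A$ contains nearly all the primes of an initial interval. In that case we build the progression near the end of this interval, where its summands contribute their full size.

\subsection{Future directions}

We have not optimized $C$. Our method says nothing about a small number of summands, such as five squares, and it does not reduce the number of variables needed for the full set of primes. It would be interesting to find the least $s$ from which the threshold $s^{-1/k}$ is valid, and to replace the error term in Theorem \ref{integers} by an exact formula.

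\subsection{Road map}

Section \ref{sec:prelim} collects facts about power residues and Weyl sums. Section \ref{sec:arcs} studies $k$th powers in short arcs, and Section \ref{sec:ap} constructs the progression. Section \ref{sec:comb} contains the lemmas on sumsets of real numbers. The positive results are proved in Section \ref{sec:proofs}, and their sharpness in Section \ref{sec:counter}. Two local computations are placed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Implied constants are absolute unless subscripts indicate otherwise. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The number of prime divisors of $q$ is $\omega(q)$. For a set $V$ of real numbers, $jV$ is its $j$-fold sumset. The symbol $|V|$ denotes cardinality for sets of integers or residues, and Lebesgue measure otherwise.

\subsection{Powers in $\Z/q$}

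Let $U_q=\Z/q$ if $\cB=\N$, and $U_q=(\Z/q)^\times$ if $\cB=\cP$. For $x$ uniform on $U_q$, put
\[
w(q,b)=\Prob(x^k\equiv b \bmod q),\qquad S(a/q)=\E\,e(ax^k/q).
\]
The value $S(a/q)$ is unchanged when the fraction is reduced. Let $H_q$ be the group of $k$th powers in $(\Z/q)^\times$. The structure of $(\Z/p^e)^\times$ gives, for $e\geq1$,
\begin{equation}\label{H}
|H_{p^e}|=\frac{p-1}{(k,p-1)}\,p^{\max\{0,e-\gamma\}}.
\end{equation}
In particular, $H_q$ is trivial exactly when $q\mid K$. A unit modulo $p^e$ has at most $2k$ $k$th roots, so $p^e\leq4k|H_{p^e}|$.

Let $q^*$ be the product of those $p^e\,\|\,q$ for which $H_{p^e}$ is nontrivial. Then $q/q^*$ divides $K$, and $2^{\omega(q^*)}\leq|H_q|$. Hence
\begin{equation}\label{qstar}
q^*\leq(4k)^{\omega(q^*)}|H_q|\leq|H_q|^{\log_2(8k)},\qquad q^*\ll_{k,\kappa}|H_q|^{\kappa}\quad(\kappa>1),
\end{equation}
where the last estimate uses the divisor bound.

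\begin{prop}\label{local}
\begin{enumerate}
\item If $d=q/(q,b)$, then $w(q,b)\leq(4k)^{\omega(q)}d^{-1}(d/q)^{1/k}$.
\item If $\cB=\N$, then $q\,w(q,b)^k\leq c_k$. If $\cB=\cP$, then $w(q,b)\leq1/|H_q|$.
\end{enumerate}
\end{prop}

\begin{prop}\label{gauss}
If $(a,q)=1$, then $|S(a/q)|\leq\exp(k^{O(1)})\,q^{-1/(2k)}$. If moreover $\cB=\cP$ and $q>(2k)^4$ is a prime power, then $|S(a/q)|\leq q^{-1/4}$.
\end{prop}

These are proved in Appendix \ref{app}. Since $c_k\leq K\leq(4k)^{k+1}$, Proposition \ref{local}(2) and \eqref{qstar} show that, in both cases,
\begin{equation}\label{Qbound}
w(q,b)\geq\delta/2\quad\Longrightarrow\quad\log q\leq k^{O(1)}\log(2/\delta)\qquad(0<\delta\leq1).
\end{equation}

\subsection{Weyl sums}\label{sec:weyl}

Call an interval $J=[y,y']$ \emph{short} if $0<y<y'\leq(1+1/k)y$. Fix a short interval $J$ and let $P\to\infty$. Put
\[
\cX=\cB\cap[Py,Py'],\qquad L=P^k(y'^k-y^k),\qquad\psi(\alpha)=\E\,e(\alpha X^k),
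\]
where $X$ is uniform on $\cX$. Let $\fM(R)$ be the set of $\alpha\in\R/\Z$ within $R/L$ of a rational with denominator at most $R$. We use three classical facts.

\begin{enumerate}
\item[(W1)] For fixed $q$, the pair $\big(X\bmod q,\,(X^k-(Py)^k)/L\big)$ converges in distribution to $(x,Z)$. Here $x$ is uniform on $U_q$, and $Z$ is independent of $x$ and has a density on $[0,1]$ bounded by $3$.
\item[(W2)] $\lim_{R\to\infty}\limsup_{P\to\infty}\sup_{\alpha\notin\fM(R)}|\psi(\alpha)|=0$.
\item[(W3)] There is an integer $r_0=k^{O(1)}$ such that $\int_0^1|\psi|^{2r_0}\ll_{k,J}1/L$.
\end{enumerate}

For primes, (W1) is the prime number theorem in progressions; the bound on the density holds because $(1+1/k)^{k-1}<3$. Fact (W2) is the qualitative form of the standard major and minor arc estimates. Fact (W3) follows from the upper bound contained in the asymptotic formula for the number of representations by $r_0$ $k$th powers. See \cite{Vaughan} for integers and \cite{Hua} for primes.

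We need a version of (W3) whose constant does not depend on $J$.

\begin{lem}\label{mean}
There are an integer $r=k^{O(1)}$ and a number $\Lambda=\exp(k^{O(1)})$, both independent of $J$, such that $\int_0^1|\psi|^{2r}\leq\Lambda/L$ whenever $P$ is large in terms of $k$ and $J$.
\end{lem}

\begin{proof}
Take $r=\max\{r_0+1,3k\}$. By (W2) and (W3), there is $R=R(k,J)$ such that the complement of $\fM(R)$ contributes at most $1/L$ for large $P$. By (W1), $|\psi(a/q+\lambda/L)|$ tends to $|S(a/q)|\,|\E\,e(\lambda Z)|$. Plancherel's theorem gives $\int_\R|\E\,e(\lambda Z)|^2\,d\lambda\leq3$. Bounded convergence and Proposition \ref{gauss} now give
\[
\limsup_{P\to\infty}L\int_{\fM(R)}|\psi|^{2r}\leq3\exp(k^{O(1)})\sum_{q\geq1}q^{1-r/k}\leq\exp(k^{O(1)}).\qedhere
\]
\end{proof}

\section{Powers in Short Arcs}\label{sec:arcs}

We keep the notation of Section \ref{sec:weyl}. Put
\[
\kappa_{\cP}=1,\qquad\kappa_{\N}=\frac{2k}{k+1}.
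\]
What matters later is that both numbers are smaller than $k$. The next proposition says that if many values $\alpha x^k$ fall in a very short arc, then nearly all of them come from one residue class.

\begin{prop}\label{arcs}
Let $0<\sigma'\leq\sigma\leq1/2$. Suppose that one of the following holds, with a sufficiently large constant $C(k,\kappa)$ or a sufficiently large absolute constant $C_1$:
\begin{enumerate}
\item[(a)] $B\geq C(k,\kappa)\,\sigma'^{-\kappa}$ for some $\kappa>\kappa_{\cB}$;
\item[(b)] $\cB=\cP$ and $B\geq\sigma^{-C_1\log k}$.
\end{enumerate}
Then there is $R$, independent of $P$, such that the following holds for all large $P$. If $\Gamma\subset\R/\Z$ is a closed arc of length $1/B$ and $\Prob(\alpha X^k\in\Gamma)\geq\sigma$, then there are $q\leq R$ and integers $a,b$ with
\[
\|\alpha-a/q\|\leq1/L,\qquad\Prob\big(\alpha X^k\in\Gamma,\ X^k\not\equiv b\bmod q\big)<\sigma'.
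\]
\end{prop}

\begin{proof}
The Erd\H{o}s--Tur\'an inequality has the following consequence. If a random $\theta\in\R/\Z$ lies with probability at least $\sigma$ in an arc of length at most $\sigma/2$, then
\begin{equation}\label{ET}
|\E\,e(h\theta)|\gg\sigma^2\quad\text{for some integer }1\leq h\ll1/\sigma.
\end{equation}

Suppose that the proposition fails, and take a sequence of counterexamples with $P\to\infty$ and $R\to\infty$. By \eqref{ET} and (W2), we may pass to a subsequence along which $\alpha=a/q+\lambda_P/L$, where $a/q$ is a fixed reduced fraction and $\lambda_P\to\lambda\in\R$. Pass to a further subsequence and apply (W1). We obtain a closed arc $\Gamma_0$ of length $1/B$, the limit of the arcs $\Gamma-\lambda_P(Py)^k/L$, such that the event
\[
\mathcal E=\{ax^k/q+\lambda Z\in\Gamma_0\}
\]
has probability at least $\sigma$. The events in question are closed, so we reach a contradiction once we prove that
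\begin{equation}\label{goal}
|\lambda|<1\quad\text{and}\quad\Prob(\mathcal E,\ x^k\not\equiv b\bmod q)\leq\sigma'/2\ \text{ for some }b.
\end{equation}

If $\lambda\neq0$, the bound on the density of $Z$ gives $\Prob(\mathcal E\mid x)\leq3(|\lambda|+2)/(B|\lambda|)$. Since $27/B<\sigma$, this forces $|\lambda|<1/4$. Put $\ell=|\lambda|+1/B$. Then
\begin{equation}\label{cond}
\Prob(\mathcal E\mid x)\leq\min\Big\{1,\frac7{B|\lambda|}\Big\}\leq\frac8{B\ell}.
\end{equation}
Also, $\mathcal E$ implies that $ax^k/q$ lies in a certain arc $\Gamma_1$ of length $\ell$.

\medskip
\noindent\underline{Case (a).}
Applying \eqref{ET} to $ax^k/q+\lambda Z$ gives $|S(ha/q)|\gg\sigma^2$ for some $h\ll1/\sigma$. By Proposition \ref{gauss}, $q\ll_k\sigma^{-4k-1}\leq B^{4k+1}$. Let $\Theta$ be $(4k)^{\omega(q)}$ times the number of divisors of $q$. Then $\Theta\ll_{k,\epsilon}B^\epsilon$ for every $\epsilon>0$.

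For a rational $v\in\Gamma_1$ with exact denominator $d\mid q$, put $\pi(v)=\Prob(\mathcal E,\ ax^k/q=v)$. By \eqref{cond} and Proposition \ref{local}(1),
\begin{equation}\label{pi}
\pi(v)\leq\frac{8\Theta}{B\ell}\cdot\frac1d\Big(\frac dq\Big)^{1/k}.
\end{equation}
If $\ell d\geq1$, then at most $2\ell d$ points of $\Gamma_1$ have denominator $d$. All such denominators together contribute at most $16\Theta^2/B\leq\sigma'/4$ to $\Prob(\mathcal E)$. Each other denominator occurs at most once in $\Gamma_1$. Among the points with these denominators, those with $\pi(v)\leq\sigma'/(4\Theta)$ contribute at most $\sigma'/4$. Since $v$ determines $x^k$ modulo $q$, it suffices for \eqref{goal} to show that at most one point remains.

For $\cB=\cP$ this is clear, since only $d=q$ occurs. For $\cB=\N$, suppose that distinct points $v_1,v_2$ remain, with denominators $d_1,d_2$. Their least common multiple $D$ satisfies $1/\ell\leq D\leq\min\{q,d_1d_2\}$. Therefore
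\[
(d_1d_2)^{1-1/k}q^{2/k}\geq D^{1+1/k}\geq\ell^{-1-1/k}.
\]
By \eqref{pi} and $\ell\geq1/B$,
\[
\Big(\frac{\sigma'}{4\Theta}\Big)^2<\pi(v_1)\pi(v_2)\leq64\Theta^2B^{-2}\ell^{-1+1/k}\leq64\Theta^2B^{-1-1/k}.
\]
As $\kappa(1+1/k)>2$, this is impossible when $C(k,\kappa)$ is large.

\medskip
\noindent\underline{Case (b).}
By \eqref{cond}, $\ell\leq8/(B\sigma)\leq\sigma/2$. Also, $ax^k/q\in\Gamma_1$ with probability at least $\sigma$. The components of $x$ at the prime powers dividing $q$ are independent.

Let $p^e\,\|\,q$. Condition on a suitable value of $x$ modulo $q/p^e$ and apply \eqref{ET}. We find $|S(ha'/p^e)|\gg\sigma^2$ with $p\nmid a'$ and $h\ll1/\sigma$. By Proposition \ref{gauss},
\begin{equation}\label{smallpp}
p^e\leq(k/\sigma)^{O(1)}.
\end{equation}

Suppose that $|H_q|>1/\sigma$. Multiply together the prime powers $p^e\,\|\,q^*$, one at a time, until their product $d$ first satisfies $|H_d|>1/\sigma$. Then $\omega(d)\leq1+\log_2(1/\sigma)$, and $|H_d|\leq(k/\sigma)^{O(1)}$ by \eqref{smallpp}. So, if $C_1$ is large,
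\[
d\leq(4k)^{\omega(d)}|H_d|\leq\sigma^{-O(\log k)}<1/\ell .
\]
Given $x$ modulo $q/d$, distinct values of $x^k$ in $H_d$ give values of $ax^k/q$ at least $1/d$ apart. At most one of them lies in $\Gamma_1$. Thus $\sigma\leq1/|H_d|$, a contradiction.

Hence $|H_q|\leq1/\sigma$, and \eqref{qstar} gives $q^*<1/\ell$. Since $x^k$ is constant modulo $q/q^*$, distinct values of $ax^k/q$ are at least $1/q^*$ apart. Only one lies in $\Gamma_1$, and \eqref{goal} follows.
\end{proof}

\section{Long Progressions in Sumsets of Powers}\label{sec:ap}

In this section we construct the progression. It is essential that the number of summands does not depend on $J$.

\begin{thm}\label{ap}
Let $0<\delta\leq1$, $0<\epsilon\leq1/4$ and $\kappa>\kappa_{\cB}$. There are an integer $t=t(\delta)\geq2$ and a number $c>0$, depending only on $\cB,k,\delta,\epsilon,\kappa$, with
\begin{equation}\label{tbound}
t\ll_{k,\epsilon,\kappa}\delta^{-\kappa},\qquad\text{and also}\qquad t\leq(2/\delta)^{O(\log k)}\ \text{ if }\cB=\cP\text{ and }\epsilon=1/4,
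\end{equation}
such that the following holds.

Let $J$ be short, let $P$ be large in terms of all these parameters and $J$, and let $A\subseteq\cX$ have $|A|\geq\delta|\cX|$. Then there are integers $Q\geq1$, $b$ and $n_0$ with
\[
w(Q,b)\geq(1-\epsilon)\delta
\]
such that every $n\equiv n_0\pmod Q$ with $|n-n_0|\leq cL$ is a sum of $t$ $k$th powers of elements of $A$.
\end{thm}

\begin{proof}
By \eqref{Qbound}, there is a positive integer $M\leq k^{O(1)}\log(2/\delta)$ such that $w(q,b)\geq\delta/2$ implies $q<2^M$. Put
\[
\eta=\frac{\epsilon}{2M},\qquad\sigma=\frac\delta4,\qquad\sigma'=\frac{\eta\delta}4 .
\]
Let $B=2^{m+1}$, with $m\geq0$, be the least power of two that satisfies either condition (a) of Proposition \ref{arcs}, with exponent $(\kappa+\kappa_{\cB})/2$, or condition (b). Let $R$ be given by that proposition.

\medskip
\noindent\underline{Step 1: choosing the modulus.}
Begin with $A_0=A$ and $Q=1$. Suppose that there is $q\leq R$ with $q\nmid Q$ such that more than $(1-\eta)|A_0|$ elements of $A_0$ have the same $k$th power modulo $q$. Then keep only these elements, replace $Q$ by $\operatorname{lcm}(Q,q)$, and repeat.

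After $i\leq M$ steps, we have $|A_0|\geq(1-\epsilon/2)\delta|\cX|$ and $2^i\leq Q\leq R^M$, and the $k$th powers of $A_0$ lie in one class $b$ modulo $Q$. For large $P$, (W1) gives $w(Q,b)\geq(1-\epsilon)\delta$, so $Q<2^M$. The process therefore stops in fewer than $M$ steps. Fix its output $A_0,Q,b$.

\medskip
\noindent\underline{Step 2: a gap in the spectrum.}
Let $Y$ be uniform on $A_0$, and put
\[
\phi(\alpha)=\E\,e(\alpha Y^k),\qquad\eta'=\frac{\eta}{4(m+1)},\qquad\mathfrak N=\bigcup_{a\bmod Q}\Big[\frac aQ-\frac1L,\frac aQ+\frac1L\Big].
\]
We claim that
\begin{equation}\label{gap}
\prod_{j=0}^m|\phi(2^j\alpha)|\leq1-\eta'\qquad(\alpha\notin\mathfrak N).
\end{equation}
Suppose that every factor exceeds $1-\eta'$. Let $Y'$ be an independent copy of $Y$, and put $\theta=\alpha(Y^k-Y'^k)$. Then
\[
\Prob(\|2^j\theta\|\geq1/4)\leq\E\big(1-\cos(2\pi2^j\theta)\big)=1-|\phi(2^j\alpha)|^2\leq2\eta'.
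\]
If $\|2^j\theta\|<1/4$ for all $0\leq j\leq m$, then $\|2^m\theta\|=2^m\|\theta\|$, and so $\|\theta\|<2^{-m-2}$. Fixing a suitable value of $Y'$, we obtain a closed arc $\Gamma$ of length $1/B$ with $\Prob(\alpha Y^k\in\Gamma)\geq1-\eta/2$.

Since $|A_0|\geq\delta|\cX|/2$, we have $\Prob(\alpha X^k\in\Gamma)\geq\sigma$. Proposition \ref{arcs} gives $q\leq R$ and $a,b'$ such that $\|\alpha-a/q\|\leq1/L$ and
\[
\Prob(Y^k\not\equiv b'\bmod q)<\eta/2+2\sigma'/\delta=\eta.
\]
The process of Step 1 has stopped, so $q\mid Q$. Hence $\alpha\in\mathfrak N$, which proves \eqref{gap}.

\medskip
\noindent\underline{Step 3: the progression.}
Let $r,\Lambda$ be as in Lemma \ref{mean}. For a positive integer $u$, consider
\[
V=\sum_{i=1}^{2r}Y_i^k+\sum_{i=1}^u\sum_{j=0}^m2^jY_{ij}^k,
\]
where all the variables are independent copies of $Y$. Every value of $V$ is a sum of $t=2r+u(B-1)$ $k$th powers of elements of $A$. The function $\Phi(\alpha)=\E\,e(\alpha V)$ equals $\phi(\alpha)^{2r}\prod_j\phi(2^j\alpha)^u$.

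An even moment counts solutions of an equation, so $\int|\phi|^{2r}\leq(2/\delta)^{2r}\int|\psi|^{2r}$. By \eqref{gap} and Lemma \ref{mean},
\begin{equation}\label{minor}
\int_{(\R/\Z)\setminus\mathfrak N}|\Phi|\leq e^{-\eta'u}(2/\delta)^{2r}\frac\Lambda L\leq\frac1{8tL},
\end{equation}
provided that $u$ is large enough. With $N=k\epsilon^{-1}\log(2B/\delta)$, each of $1/\eta'$, $r$ and $\log\Lambda$ is at most $N^{O(1)}$. We may thus take $u\leq N^{O(1)}$. Then $t\leq BN^{O(1)}$, and \eqref{tbound} follows from the choice of $B$.

The variable $V$ takes at most $tL+1$ values, so $\Prob(V=n_0)\geq1/(2tL)$ for some $n_0$. If $n\equiv n_0\pmod Q$, then $|e(-\alpha n)-e(-\alpha n_0)|\leq2\pi|n-n_0|/L$ on $\mathfrak N$, a set of measure at most $2Q/L$. Fourier inversion and \eqref{minor} give
\[
\Prob(V=n)\geq\frac1{2tL}-\frac1{4tL}-\frac{4\pi Q|n-n_0|}{L^2}.
\]
This is positive when $|n-n_0|\leq cL$, where $c=(60\,t\,2^M)^{-1}$.
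\end{proof}

\section{Two Combinatorial Lemmas}\label{sec:comb}

We use the following case of Dyson's theorem \cite{Dyson}; see also \cite[Chapter I]{HR}.

\begin{thm}[Dyson]
Let $A_1,\dots,A_j$ be sets of nonnegative integers, each containing $0$. If $\sum_i|A_i\cap[1,m]|\geq m$ for $m=1,\dots,N$, then $A_1+\dots+A_j$ contains $0,1,\dots,N$.
\end{thm}

\begin{lem}\label{dyson}
Let $V_1,\dots,V_j\subseteq[0,1]$ be closed sets containing $0$. If $\sum_i|V_i\cap[0,m]|\geq m$ for every $m\in[0,1]$, then $V_1+\dots+V_j\supseteq[0,1]$.
\end{lem}

\begin{proof}
Let $A_i$ consist of $0$ and those integers $1\leq l\leq N$ for which $V_i$ meets $[(l-1)/N,l/N]$. These sets satisfy the hypothesis of Dyson's theorem. So every point of $[0,1]$ is within $(j+1)/N$ of the compact set $V_1+\dots+V_j$. Now let $N\to\infty$.
\end{proof}

Let $\delta>0$, and let $f:[0,1]\to[0,1]$ be measurable, with
\begin{equation}\label{profile}
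\int_0^yf\geq\delta y\qquad(0\leq y\leq1).
\end{equation}
Let $F$ be the support of the measure $f\,dx$, and put $\Omega=\{x^k:x\in F\}$. The set $\Omega$ is closed and contains $0$. The image under $x\mapsto x^k$ of a subset of $[0,\infty)$ of measure $\mu$ has measure at least $\mu^k$. Hence
\begin{equation}\label{Omega}
|\Omega\cap[0,y^k]|\geq|F\cap[0,y]|^k\geq\delta^ky^k .
\end{equation}
Call $x\in(0,1)$ a \emph{rich point} if it is a Lebesgue point of $f$ and $f(x)>3/4$. The next lemma is what allows us to reach the exact threshold.

\begin{lem}\label{tight}
Let $s,T,t$ be integers with $t\geq2$, $2t<T\leq s/400$ and $1<s\delta^k\leq2$. Then at least one of the following holds.
\begin{enumerate}
\item $(s-T)\Omega\supseteq[0,1]$.
\item There are rich points $x_0,x_1$ and $\rho>0$ with the following property: whenever $|z_i-tx_i^k|\leq\rho$ for $i=0,1$, at least one of $1-z_0$ and $1-z_1$ belongs to $(s-t)\Omega$.
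\end{enumerate}
\end{lem}

\begin{proof}
Put $s'=s-T$ and
\[
D=\max_{0\leq m\leq1}\big(m-s'|\Omega\cap[0,m]|\big)\in[0,1].
\]
By Lemma \ref{dyson},
\begin{equation}\label{cover}
[0,D]+s'\Omega\supseteq[0,1].
\end{equation}
If $D=0$, this is (1). Otherwise, let the maximum be attained at $m=y^k$. Put $\xi=\delta y$ and $\ell=\xi^k$, and write $|\Omega\cap[0,m]|=(1+\eta)\ell$. By \eqref{Omega}, $\eta\geq0$. Since $m<s\ell$, we have
\begin{equation}\label{D}
0<D<(T-s'\eta)\ell\leq T(1-20\eta)\ell .
\end{equation}
In particular, $\eta<T/s'\leq1/399$.

We first show that most points up to $\xi$ are rich. Write $F'=F\cap[0,y]$. We have
\begin{align*}
(1+\eta)\ell=\int_{F'}kx^{k-1}\,dx
={}&\int_{F'}\Big(k(x^{k-1}-\xi^{k-1})_++k\xi^{k-1}(1-f(x))\Big)dx\\
&+k\xi^{k-1}\int_0^yf-\int_{F'}k(\xi^{k-1}-x^{k-1})_+\,dx .
\end{align*}
The second line is at least $k\ell-(k-1)\ell=\ell$. So the first integral on the right is at most $\eta\ell$. Its integrand is nonnegative, and it is at least $k\xi^{k-1}/20$ wherever $f(x)\leq3/4$ or $x>(1+\frac1{10k})\xi$. Since $|F'|\geq\xi$, the rich points $x\leq(1+\frac1{10k})\xi$ form a set of measure at least $(1-20\eta/k)\xi$. The set $G\subseteq\Omega$ of their $k$th powers therefore satisfies
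\begin{equation}\label{G}
G\subseteq[0,1.11\ell],\qquad|G|\geq(1-20\eta)\ell\geq0.94\ell .
\end{equation}

Let $u=\inf G$, $v=\sup G$, $d=v-u$ and $\beta=d-|G|$. Then $u,v\in\Omega$, and $\beta<d/4$ by \eqref{G}. If $2\beta<z\leq d$, the sets $G-u$ and $z-(G-u)$ each occupy more than half of $[0,z]$, so they meet. Together with the symmetric argument at $v$, this gives $2G\supseteq(2u+2\beta,2v-2\beta)$. This interval is longer than $d$. Adding copies of $\{u,v\}$, we obtain
\[
j\Omega\supseteq(ju+2\beta,\;jv-2\beta)\qquad(j\geq2).
\]

For a small $\rho>0$, choose rich points $x_0,x_1$ with $|tx_0^k-tu|\leq\rho$ and $|tx_1^k-tv|\leq\rho$. Let $z_0,z_1$ be as in (2), and take $j=T-t$. The translates of the last interval by $z_0$ and $z_1$ overlap when $\rho$ is small, because $(T-2t)d>4\beta$. Hence
\[
\{z_0,z_1\}+(T-t)\Omega\supseteq(Tu+2\beta+2\rho,\;Tv-2\beta-2\rho).
\]
By \eqref{D} and \eqref{G}, $Td-4\beta\geq T|G|>D$. For small $\rho$, the interval on the right therefore contains an interval $[z,z+D]$, where $0\leq z\leq Tv\leq1.11\,T\delta^k<1$. By \eqref{cover}, $1\in[z,z+D]+s'\Omega$. Thus $1\in\{z_0,z_1\}+(s-t)\Omega$.
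\end{proof}

\section{Proofs of the Density Theorems}\label{sec:proofs}

\subsection{The common setup}

Let $A\subseteq\cB$ have $\delta_{\cB}(A)\geq\delta>0$, and write $g=g(A)$. Suppose that $A$ is not $s$-complete. Let $\cN$ be an infinite set of admissible positive integers that have no representation. For $n\in\cN$, put $P=n^{1/k}$. Consider the measure on $[0,1]$ that gives mass $|\cB\cap[1,P]|^{-1}$ to each point $a/P$ with $a\in A$ and $a\leq P$.

After shrinking $\cN$, these measures converge weakly. The corresponding measures for $\cB$ converge to Lebesgue measure. So the limit is $f\,dx$ with $0\leq f\leq1$, and $f$ satisfies \eqref{profile}. Define $F$ and $\Omega$ as in Section \ref{sec:comb}. Every point of $\Omega$ is the limit along $\cN$ of a sequence $a_n^k/n$ with $a_n\in A$.

Let $J=[y,y']\subseteq(0,1]$ be a short interval on which the mean of $f$ exceeds some $\delta_1>0$. For large $n\in\cN$, Theorem \ref{ap} applies to $A\cap\cX$ with density $\delta_1$. The modulus $Q$ is bounded by \eqref{Qbound}. Shrinking $\cN$ again, we may assume that $Q$ and $b$ are constant and that $n_0/n\to z$. We call $(t,Q,z)$ a \emph{base of density $\delta_1$ on $J$}. It satisfies
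\[
t=t(\delta_1),\qquad w(Q,b)\geq(1-\epsilon)\delta_1,\qquad ty^k\leq z\leq ty'^k .
\]

Suitable intervals $J$ arise in two ways. A Lebesgue point $x\in(0,1)$ with $f(x)>\delta_1$ lies in arbitrarily small ones. Also, for any $y_0\in(0,1]$, the interval $(0,y_0]$ is a union of non-overlapping short intervals, and by \eqref{profile} the mean of $f$ is at least $\delta$ on one of them. Taking $y_0=t(\delta_1)^{-1/k}$, we see that
\begin{equation}\label{exists}
\text{for every $0<\delta_1<\delta$, there is a base of density $\delta_1$ with $z\in[0,1]$.}
\end{equation}

\begin{lem}\label{finish}
There is no base $(t,Q,z)$ and positive integer $j$ such that
\[
1-z\in j\Omega\qquad\text{and}\qquad s\geq t+j+\frac Q{(Q,g)}-1 .
\]
\end{lem}

\begin{proof}
Suppose that these exist. For $n\in\cN$, choose $a_1,\dots,a_j\in A$ with $\sum a_i^k=(1-z+o(1))n$. Put $l=s-t-j$ and fix $a_0\in A$. Since $n$ is admissible and $n_0$ is a sum of $t$ $k$th powers from $A$,
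\[
n-\sum_{i=1}^ja_i^k-n_0-la_0^k\equiv0\pmod g .
\]

The differences $a^k-a_0^k$ with $a\in A$ include $0$ and generate the subgroup of $\Z/Q$ generated by $g$, which has order $Q/(Q,g)$. The same is true when $a$ is restricted to a suitable finite set $A'\subset A$, independent of $n$. The iterated sumsets of these differences grow strictly until they fill the subgroup. So each element of the subgroup is a sum of exactly $l$ of them. We can therefore choose $a'_1,\dots,a'_l\in A'$ such that
\[
n'=n-\sum_{i=1}^ja_i^k-\sum_{i=1}^la_i'^k\equiv n_0\pmod Q .
\]
Moreover $n'-n_0=o(n)$, while $L$ is a fixed positive multiple of $n$. By Theorem \ref{ap}, $n'$ is a sum of $t$ $k$th powers from $A$ when $n$ is large. This contradicts $n\in\cN$.
\end{proof}

\subsection{Primes}

Here $\cB=\cP$ and $\epsilon=1/4$. Every $a\in A$ is coprime to $K$, so $K\mid g$. A base of density $\delta_1$ then has
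\begin{equation}\label{primeQ}
Q/(Q,g)\leq Q^*,\qquad|H_Q|\leq\frac4{3\delta_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{primes}]
Put $\delta_1=s^{-1/k}$, and choose $\delta\leq\delta_{\cP}(A)$ with $1<s\delta^k\leq2$. Take $\kappa=3/2$ in Theorem \ref{ap}, and let
\[
T=t(\delta_1)+2t(3/4)+\max\{q^*:|H_q|\leq2/\delta_1\}.
\]
By \eqref{qstar} and \eqref{tbound},
\[
T\leq(2s^{1/k})^{O(\log k)}\qquad\text{and}\qquad T\ll_ks^{3/(2k)}\leq s^{3/4}.
\]
The first bound gives $T\leq k^{O(1)}s^{1/2}$ once $k$ exceeds an absolute constant. The second covers the finitely many remaining $k$. Hence there is an absolute $C$ such that $T\leq s/400$ whenever $s\geq k^C$.

Suppose that $A$ is not $s$-complete, and apply Lemma \ref{tight} with $t=t(3/4)$.

In case (1), take a base of density $\delta_1$ with $z\in[0,1]$, using \eqref{exists}. Then $1-z\in(s-T)\Omega$. By \eqref{primeQ} and the definition of $T$, this contradicts Lemma \ref{finish} with $j=s-T$.

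In case (2), take bases $(t,Q_i,z_i)$ of density $3/4$ on intervals around $x_i$, for $i=0,1$. Choose the intervals so small that $|z_i-tx_i^k|\leq\rho$. By \eqref{primeQ}, $|H_{Q_i}|\leq16/9$. So $H_{Q_i}$ is trivial and $Q_i\mid g$. One of the numbers $1-z_i$ lies in $(s-t)\Omega$, which contradicts Lemma \ref{finish} with $j=s-t$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{natural}]
Suppose that $A$ is not $s$-complete. Now $f=\delta$ almost everywhere, so $\Omega=[0,1]$. Take a base of density $\delta/2$ with $z\in[0,1]$. By \eqref{qstar}, \eqref{tbound} and \eqref{primeQ}, we have $t+Q/(Q,g)\ll_{k,\kappa}\delta^{-\kappa}$. Lemma \ref{finish} with $j=1$ shows that $s\ll_{k,\kappa}\delta^{-\kappa}$.
\end{proof}

\subsection{Integers}

For $\cB=\N$, correcting the residue class may cost about $c_k\delta^{-k}$ summands, and correcting the size may cost about $\delta^{-k}$. We show that the two costs never have to be paid together.

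\begin{proof}[Proof of Theorem \ref{integers}]
Since $c>c_k\geq1$, we can fix $0<\epsilon\leq1/4$ with
\[
1+c_k(2\epsilon)^k<c\qquad\text{and}\qquad c_k(1-\epsilon)^{-2k}<c .
\]
Take $\kappa=k-1/2$, which exceeds $\kappa_{\N}$, and assume that $\delta<\epsilon$. By Proposition \ref{local}(2), a base of density $\delta_1$ has $Q\leq c_k((1-\epsilon)\delta_1)^{-k}$. Put $y_0=t(\delta/\epsilon)^{-1/k}$, and suppose that $A$ is not $s$-complete.

First suppose that $f>\delta/\epsilon$ on a subset of $(0,y_0)$ of positive measure. Then there is a base of density $\delta/\epsilon$ with $z\in[0,1]$. By \eqref{Omega} and Lemma \ref{dyson}, $j\Omega\supseteq[0,1]$ for $j=\lceil\delta^{-k}\rceil$. In this case,
\[
t+j+Q\leq\big(1+c_k(2\epsilon)^k\big)\delta^{-k}+O_{k,\epsilon}(\delta^{-\kappa}).
\]

Otherwise, $f\leq\delta/\epsilon$ almost everywhere on $(0,y_0)$. Then \eqref{profile} gives $|F\cap[0,y]|\geq\epsilon y$ for $y\leq y_0$, and hence $|F\cap[0,y]|\geq\epsilon y_0y$ for all $y\leq1$. By \eqref{Omega} and Lemma \ref{dyson}, $j\Omega\supseteq[0,1]$ for $j=\lceil(\epsilon y_0)^{-k}\rceil\ll_{k,\epsilon}\delta^{-\kappa}$. Take a base of density $(1-\epsilon)\delta$ with $z\in[0,1]$. In this case,
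\[
t+j+Q\leq c_k(1-\epsilon)^{-2k}\delta^{-k}+O_{k,\epsilon}(\delta^{-\kappa}).
\]

For small $\delta$, both cases give $t+j+Q\leq c\,\delta^{-k}\leq s$. This contradicts Lemma \ref{finish}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Choose positive integers $n_i\equiv s\pmod K$ with $n_{i+1}/n_i\to\infty$. Let $A$ consist of the primes greater than $k+1$ that lie in none of the intervals $[(n_i/s)^{1/k},n_i^{1/k}]$. By the prime number theorem, $\delta_{\cP}(A)=s^{-1/k}$. By its version for progressions, $A$ meets every reduced residue class to every modulus. So $H_{g(A)}$ is trivial, $g(A)=K$, and each $n_i$ is admissible. But every $a\in A$ with $a^k\leq n_i$ has $a^k<n_i/s$. Hence no $n_i$ is represented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $q_0$ be the product of $p^\gamma$ over the primes with $(p-1)\mid k$ and $p^\gamma(1-1/p)^k>1$. Put $\mu=\varphi(q_0)/q_0$, so that $q_0\mu^k=c_k$. Let $m=\lfloor\mu/\delta\rfloor$ and
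\[
Q=m^kq_0=(c_k+o(1))\delta^{-k}.
\]
Let $a_*$ be the product of the primes that divide $q_0$ but not $m$, and put
\[
A=\{mx:x\in\N,\ (x,q_0)=1\}\cup\{a_*\}.
\]
This set has density $\mu/m\geq\delta$. No prime dividing $Q$ divides $a_*^k-m^k$. If $p\nmid Q$, then $mp\in A$ and $p\nmid(mp)^k-m^k$. Thus $g(A)=1$.

Every $a\in A\setminus\{a_*\}$ has $a^k\equiv m^k\pmod Q$. So sums of $s$ $k$th powers from $A$ occupy at most $s+1$ classes modulo $Q$, and $A$ is not $(Q-2)$-complete.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{natural}]
For a prime $q>k+1$, let $A$ consist of $q$ and the primes congruent to $1$ modulo $q$. Its relative density is $\delta=1/(q-1)$. Since $q\nmid g(A)$, admissible integers occupy every class modulo $q$. The represented integers occupy at most $s+1$ classes. Hence $s$-completeness requires $s\geq1/\delta$.
\end{proof}

\appendix
\section{Proofs of Propositions \ref{local} and \ref{gauss}}\label{app}

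\begin{proof}[Proof of Proposition \ref{local}]
If $\cB=\cP$, then $w(q,b)$ is $1/|H_q|$ for $b\in H_q$ and zero otherwise. Both claims follow, using $p^e\leq4k|H_{p^e}|$.

Let $\cB=\N$. By the Chinese remainder theorem, it is enough to treat $q=p^e$ and, in (2), to bound $p^ew(p^e,b)^k$ by the factor of $c_k$ at $p$. We interpret this factor as $1$ when $(p-1)\nmid k$.

If $p^e\mid b$, then $w(p^e,b)=p^{-\lceil e/k\rceil}$, and both claims hold. Otherwise, we may assume that $w(p^e,b)\neq0$. Then $p^{jk}\,\|\,b$ for some $j$, and $d=p^{e-jk}>1$. The roots are $p^j$ times a unit, so
\[
w(p^e,b)=p^{-j}\,\frac{1-1/p}{|H_d|}.
\]
This gives (1), because $d\leq4k|H_d|$ and $p^{-j}=(d/q)^{1/k}$.

It also gives $p^ew(p^e,b)^k=d(1-1/p)^k|H_d|^{-k}$. By \eqref{H}, this is largest at $d=p^\gamma$, where it equals $p^\gamma(h/p)^k$ with $h=(k,p-1)$. If $h=p-1$, this is $p^\gamma(1-1/p)^k$. If $h<p-1$, then $p$ is odd, $h<p/2$ and $hp^{\gamma-1}\mid k$. In that case,
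\[
p^\gamma(h/p)^k\leq k(h/p)^{k-1}\leq k2^{1-k}\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
For $\cB=\N$, use the classical bound $|S(a/q)|\ll_kq^{-1/k}$ \cite[Theorem 4.2]{Vaughan}, whose proof gives a constant $\exp(k^{O(1)})$.

Let $\cB=\cP$ and $q=p^e$, with $p^\tau\,\|\,k$. Suppose that $e\geq2\tau+2$. Replacing $x$ by $x(1+p^{e-\tau-1}y)$ multiplies $x^k$ by $1+kp^{e-\tau-1}y$ modulo $p^e$. Averaging over $y$ modulo $p$ shows that $S(a/q)=0$.

If $e\leq2\tau+1$, then either $p\mid k$ and $q\leq k^3$, or $q=p$. In the latter case, the Gauss sum bound gives $|S(a/p)|\leq2kp^{-1/2}$. This proves the second assertion.

For general $q$, the sum factors over the prime powers $p^e\,\|\,q$. At most $(2k)^4$ of them are at most $(2k)^4$, and for each of these we use $1\leq2k\,p^{-e/4}$. Hence $|S(a/q)|\leq(2k)^{(2k)^4}q^{-1/4}$, which implies the first assertion.
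\end{proof}

\begin{thebibliography}{LMRV26}

\bibitem[Dys45]{Dyson} F.~J. Dyson, \emph{A theorem on the densities of sets of integers}, J. London Math. Soc. \textbf{20} (1945), 8--14.

\bibitem[Gao23]{Gao} M. Gao, \emph{A density version of Waring--Goldbach problem}, arXiv:2308.06286.

\bibitem[HR66]{HR} H. Halberstam and K.~F. Roth, \emph{Sequences}, Clarendon Press, 1966.

\bibitem[Hua65]{Hua} L.-K. Hua, \emph{Additive Theory of Prime Numbers}, American Mathematical Society, 1965.

\bibitem[LMRV26]{LMRV} M.~T. Lacey, H. Mousavi, Y. Rahimi and M.~N. Vempati, \emph{Density bounds in Hua's theorem for prime squares}, arXiv:2610.22747.

\bibitem[LP10]{LiPan} H. Li and H. Pan, \emph{A density version of Vinogradov's three primes theorem}, Forum Math. \textbf{22} (2010), 699--714.

\bibitem[Lim25]{Lim} Z.~L. Lim, \emph{On the density version of quadratic Waring's problem and the quadratic Waring--Goldbach problem}, arXiv:2508.14939.

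\bibitem[MPR17]{MPR} K. Mallesham, G. Prakash and D.~S. Ramana, \emph{On monochromatic representation of sums of squares of primes}, arXiv:1710.07767.

\bibitem[RR01]{RR} O. Ramar\'e and I.~Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 559--581.

\bibitem[Sal20]{Salmensuu} J. Salmensuu, \emph{A density version of Waring's problem}, arXiv:2003.04918.

\bibitem[S\'ar89]{Sarkozy} A. S\'ark\"ozy, \emph{Finite addition theorems, I}, J. Number Theory \textbf{32} (1989), 114--130.

\bibitem[Sha14]{Shao} X. Shao, \emph{A density version of the Vinogradov three primes theorem}, Duke Math. J. \textbf{163} (2014), 489--512.

\bibitem[Vau97]{Vaughan} R.~C. Vaughan, \emph{The Hardy--Littlewood Method}, second edition, Cambridge University Press, 1997.

\bibitem[Zha25]{Zhao1} G. Zhao, \emph{A density theorem for prime squares}, arXiv:2502.20322.

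\bibitem[Zha26]{Zhao2} G. Zhao, \emph{On sums of dense subsets of squares and prime squares}, arXiv:2612.22497.

\end{thebibliography}

\end{document}
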